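\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}

\title[Transition Amplitudes of Quasifree States]
{A Short Proof of the Transition Amplitude Formula for Quasifree States of CCR Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamagami's formula, which expresses the transition amplitude between quasifree states of an arbitrary CCR algebra as a Hellinger integral of gaussian measures, is proved by applying one general inequality twice, once in each direction.
\end{abstract}

\maketitle

\section*{Introduction}

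Two probability measures can be compared through the inner product of their square roots, the Hellinger integral. A state $\varphi$ of a C*-algebra has a square root too, namely its representing vector $\varphi^{1/2}$ in the positive cone of the standard Hilbert space. The number $(\varphi^{1/2}|\psi^{1/2})$ is called the transition amplitude between $\varphi$ and $\psi$. For density matrices it is $\tr(\rho_1^{1/2}\rho_2^{1/2})$, a close relative of the transition probability of A.~Uhlmann (\cite{U}).

For quasifree states over a finite-dimensional symplectic space, the amplitude was computed by A.S.~Holevo (\cite{Ho}, see also \cite{Ho2}). The general result is due to S.~Yamagami (\cite[\S 3, \S 6]{GQFS}): for any two covariance forms $S$, $T$ on any presymplectic vector space,
\[
(\varphi_S^{1/2}|\varphi_T^{1/2})
= (\varphi_{A/2}^{1/2}|\varphi_{B/2}^{1/2}),
\]
where $2A = (S^{1/2}+\overline S^{1/2})^2$, $2B = (T^{1/2}+\overline T^{1/2})^2$, and the states on the right are classical gaussian states. His proof begins with the finite-dimensional case and settles the case of vanishing amplitude by Hilbert-Schmidt estimates modelled on \cite{AY}. It then treats the remaining case by purification, a direct integral over the center and a further approximation. The extension to coherent states in \cite{GCS} takes the formula as its input. The related quasi-equivalence criterion of \cite{AY} has recently been reproved in \cite{CCS}, again by purifying and separating a pure part from an abelian part.

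Our purpose is to prove the formula in full generality (Theorem~\ref{main} and Corollary~\ref{det} below) without finite-dimensional reduction, Hilbert-Schmidt estimates, central decomposition or any distinction of cases. Suppose that a representation is equipped with a conjugation which carries it into its commutant. Then the inner product of two real vectors is at most the transition amplitude between the states they induce (Lemma~\ref{real}). We let the commutative algebra act in this manner on the standard Hilbert space of the CCR algebra, so that $\varphi_S^{1/2}$ induces $\varphi_{A/2}$. We also let the CCR algebra act on the standard Hilbert space of the commutative algebra, so that $\varphi_{A/2}^{1/2}$ induces $\varphi_S$. Each side of the formula is therefore at most the other. Both verifications involve one covariance form only; $S$ and $T$ never have to be compared.

The ingredients have precedents. Lemma~\ref{real} is a direct consequence of the maximality of the geometric mean of W.~Pusz and S.L.~Woronowicz (\cite{PW}), in the form given in \cite{GMS}. This general fact also underlies \cite{GQFS}, and we reprove it in Appendix~A. The one-state formula \eqref{self} is known from the doubling construction of \cite{AW,AS}, and the form $A$ appears as a diagonal entry of the rotated double in \cite[\S 5]{GQFS}. Our second representation is a version of the phase space operators of F.~Bopp (\cite{Bo}), and the computation made in it is that of the Cameron-Martin formula. What we have not found in the literature is the use of the two representations to obtain opposite inequalities.

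\section{CCR Algebras and Quasifree States}

Inner products and sesquilinear forms are linear in the second variable, and $S(x)$ abbreviates $S(x,x)$.

Let $V$ be a real vector space with an alternating form $\sigma$. The dimension of $V$ is arbitrary, $\sigma$ may be degenerate, and no topology is assumed. The \textbf{CCR C*-algebra} $C^*(V,\sigma)$ of this \textbf{presymplectic vector space} is the universal C*-algebra generated by unitaries $e^{ix}$ ($x\in V$) with
\[
e^{ix}e^{iy} = e^{-i\sigma(x,y)/2}e^{i(x+y)}.
\]
The generators span a dense *-subalgebra, and the twisted regular representation on $\ell^2(V)$ shows that they are linearly independent. We write $u_x$ for the generators of the commutative algebra $C^*(V,0)$, to keep the two algebras apart.

Let $z\mapsto z^*$ be the conjugation of the complexification $V^\C$, and put $\overline S(z,w) = \overline{S(z^*,w^*)}$ for a sesquilinear form $S$. A \textbf{polarization}, or covariance form, is a positive form $S$ on $V^\C$ such that $S(x,y)-\overline S(x,y) = i\sigma(x,y)$ for $x,y\in V$. Its \textbf{quasifree state} is the state of $C^*(V,\sigma)$ given by
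\[
\varphi_S(e^{ix}) = e^{-S(x)/2},\qquad x\in V.
\]

Let $K$ be the Hilbert space obtained from $(V^\C,S+\overline S)$ by separation and completion. We use the same letter for a vector of $V^\C$ and its class in $K$. There are positive contractions $p$, $q$ on $K$ with
\[
S(z,w) = (pz|pw),\qquad \overline S(z,w) = (qz|qw),\qquad p^2+q^2 = 1.
\]
They commute, and $p+q\geq p^2+q^2 = 1$ has a bounded inverse. The conjugation of $V^\C$ extends to an antiunitary involution of $K$ satisfying $(pz)^* = qz^*$. Its fixed space $K_\R$ is the closure of the image of $V$. In the functional calculus of \cite{PW}, the form $A = \frac12(S^{1/2}+\overline S^{1/2})^2$ is by definition
\[
A(z,w) = \tfrac12\bigl((p+q)z\,\big|\,(p+q)w\bigr).
\]
Since $p+q$ commutes with the conjugation, $A$ is real on $V$. Thus $A/2$ is a polarization of $(V,0)$, and it defines the \textbf{gaussian state}
\begin{equation}\label{gauss}
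\varphi_{A/2}(u_x) = e^{-A(x)/4},\qquad A(x) = S(x)+(px|qx)\quad (x\in V)
\end{equation}
of $C^*(V,0)$.

\section{Square Roots of States}

\subsection{Standard Hilbert Spaces}
For a unital C*-algebra $C$, let $L^2(C)$ be the Hilbert space of the standard form of $C^{**}$, with conjugation $J$. Each state $\varphi$ of $C$ is induced by a unique vector $\varphi^{1/2}$ in the positive cone. We use the following basic properties of standard forms (\cite{Ha}).
\begin{enumerate}
\item[(S1)] The right action $\xi a = Ja^*J\xi$ commutes with the left action, and $J\varphi^{1/2} = \varphi^{1/2}$. If $C$ is commutative, then $JaJ = a^*$.
\item[(S2)] The automorphism group of $C$ has a unitary representation $\theta\mapsto\Theta$ on $L^2(C)$ such that $\Theta J = J\Theta$, $\Theta a\Theta^* = \theta(a)$ and $\Theta\varphi^{1/2} = (\varphi\circ\theta^{-1})^{1/2}$.
\item[(S3)] Let $m$ be a finite measure and $\pi:C\to L^\infty(m)$ a *-homomorphism with weak* dense range. Then $L^\infty(m)$ is a direct summand of $C^{**}$. Hence $L^2(m)$ is a submodule of $L^2(C)$, in which a unit vector $f\geq0$ is the square root of the state $a\mapsto\int\pi(a)f^2\,dm$.
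\end{enumerate}

We apply (S3) as follows. Let $\Omega$ be the algebraic dual of $V$, with the $\sigma$-algebra generated by the functions $X_x(\omega) = \omega(x)$. The functions $e^{iX_x}$ span a *-algebra and generate the same $\sigma$-algebra. Therefore $u_x\mapsto e^{iX_x}$ maps $C^*(V,0)$ onto a weak* dense subalgebra of $L^\infty(m)$ for every finite measure $m$ on $\Omega$. Kolmogorov's extension theorem, applied along a Hamel basis, gives a probability measure $\mu_S$ on $\Omega$ for which the $X_x$ are centered and jointly gaussian with covariance $A/2$. This measure represents $\varphi_{A/2}$.

\subsection{Geometric Means}
Let $\alpha$, $\beta$ be positive forms on a complex vector space $E$. A hermitian form $\gamma$ on $E$, not necessarily positive, is \textbf{dominated} by $(\alpha,\beta)$ if
\[
|\gamma(a,b)|^2\leq\alpha(a,a)\,\beta(b,b),\qquad a,b\in E.
\]
Hermitian forms are ordered by their values on the diagonal. For a state $\varphi$, put $\varphi_L(a,b) = \varphi(a^*b)$ and $\varphi_R(a,b) = \varphi(ba^*)$. A proof of the next proposition is given in Appendix~A.

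\begin{Proposition}[\cite{PW}, {\cite[\S 1, \S 3]{GMS}}]\label{mean}~
\begin{enumerate}
\item[(i)] Let $j$ be a linear map of $E$ onto a dense subspace of a Hilbert space $H$. Let $P$, $Q$ be commuting bounded positive operators on $H$ such that $\alpha(a,b) = (Pja|Pjb)$ and $\beta(a,b) = (Qja|Qjb)$. Then $(Pja|Qjb)$ is the largest hermitian form dominated by $(\alpha,\beta)$.
\item[(ii)] Let $\varphi$, $\psi$ be states of a unital C*-algebra $C$ and let $E$ be a dense subspace of $C$. Then $(a\varphi^{1/2}|\psi^{1/2}b)$ is the largest hermitian form on $E$ dominated by $(\varphi_L,\psi_R)$.
\end{enumerate}
\end{Proposition}

\subsection{Real Vectors}
A unital representation $\pi$ of $C$ is called \textbf{symmetric} with respect to an antiunitary involution $J$ of its Hilbert space if $J\pi(C)J$ commutes with $\pi(C)$. A vector fixed by $J$ is called \textbf{real}.

\begin{Lemma}\label{real}
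If real unit vectors $\xi$, $\eta$ of a symmetric representation induce the states $\varphi$, $\psi$ of $C$, then
\[
(\xi|\eta)\leq(\varphi^{1/2}|\psi^{1/2}).
\]
\end{Lemma}

\begin{proof}
We suppress $\pi$. The sesquilinear form $\gamma(a,b) = (a\xi|Jb^*\eta)$ on $C$ is hermitian, because
\[
(a\xi|Jb^*J\eta) = (JbJ\xi|a^*\eta) = (Jb\xi|a^*\eta) = (Ja^*\eta|b\xi) = \overline{\gamma(b,a)}.
\]
The Schwarz inequality gives $|\gamma(a,b)|^2\leq\varphi(a^*a)\psi(bb^*)$. Hence $(\xi|\eta) = \gamma(1,1)\leq(\varphi^{1/2}|\psi^{1/2})$ by Proposition~\ref{mean}~(ii).
\end{proof}

\begin{Remark}
For a matrix algebra acting on itself, this is the familiar inequality $\tr(ab)\leq\tr(|a|\,|b|)$ for hermitian matrices $a$, $b$.
\end{Remark}

\section{Two Symmetric Representations}

Both representations below depend on $(V,\sigma)$ alone. Each acts on a standard Hilbert space, and symmetry refers to the conjugation $J$ of that space.

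\subsection{From Quasifree States to Gaussian States}

\begin{Lemma}\label{down}
The formula
\[
U(u_x)\xi = e^{ix/2}\,\xi\,e^{ix/2}
\]
defines a symmetric representation $U$ of $C^*(V,0)$ on $L^2(C^*(V,\sigma))$. For every polarization $S$, the real vector $\varphi_S^{1/2}$ induces the state $\varphi_{A/2}$.
\end{Lemma}

\begin{proof}
In $e^{ix/2}e^{iy/2}\,\xi\,e^{iy/2}e^{ix/2}$ the phases arising on the two sides cancel, so $U(u_x)U(u_y) = U(u_{x+y})$. Moreover $JU(u_x)J = U(u_{-x})$. Thus $U$ is a symmetric representation.

Write $\varphi = \varphi_S$. Since $\operatorname{Im}S(x,y) = \sigma(x,y)/2$ on $V$, the Weyl relations give
\begin{equation}\label{LR}
\begin{aligned}
\varphi_L(e^{ix},e^{iy}) &= e^{-S(x)/2-S(y)/2}\,e^{(px|py)},\\
\varphi_R(e^{ix},e^{iy}) &= e^{-S(x)/2-S(y)/2}\,e^{(qx|qy)}.
\end{aligned}
\end{equation}
Let $H$ be the symmetric Fock space over $K$. Its exponential vectors $\varepsilon(z) = \bigoplus_n z^{\otimes n}/\sqrt{n!}$ satisfy $(\varepsilon(z)|\varepsilon(w)) = e^{(z|w)}$. The operators $P = \bigoplus_n p^{\otimes n}$ and $Q = \bigoplus_n q^{\otimes n}$ are commuting positive contractions, with $P\varepsilon(z) = \varepsilon(pz)$ and $Q\varepsilon(z) = \varepsilon(qz)$. On the span $E$ of the generators, define a linear map $j:E\to H$ by
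\[
j(e^{ix}) = e^{-S(x)/2}\varepsilon(x).
\]
Its range is dense. Indeed, differentiation of $\varepsilon(tx)$ at $t = 0$ shows that the closure contains $x^{\otimes n}$ for $x\in V$. By the polarization identity it contains all symmetric products of vectors from $V$, and these are total in $H$.

By \eqref{LR}, the triple $(j,P,Q)$ represents $(\varphi_L,\varphi_R)$ as in Proposition~\ref{mean}~(i). Parts (i) and (ii) then describe the same largest form on $E$, whence
\begin{equation}\label{self}
(e^{ix}\varphi^{1/2}|\varphi^{1/2}e^{iy}) = e^{-S(x)/2-S(y)/2}\,e^{(px|qy)}.
\end{equation}
Replacing $(x,y)$ by $(-x/2,x/2)$ and using \eqref{gauss}, we obtain
\[
(\varphi^{1/2}|U(u_x)\varphi^{1/2}) = e^{-S(x)/4-(px|qx)/4} = \varphi_{A/2}(u_x).\qedhere
\]
\end{proof}

\subsection{From Gaussian States to Quasifree States}
The additive group $V$ acts on $C^*(V,0)$ by the automorphisms
\[
\theta_x(u_y) = e^{-i\sigma(x,y)/2}u_y.
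\]
Let $\Theta_x$ be the unitary on $L^2(C^*(V,0))$ assigned to $\theta_x$ by (S2).

\begin{Lemma}\label{up}
The formula
\[
W(e^{ix}) = u_x\Theta_x
\]
defines a symmetric representation $W$ of $C^*(V,\sigma)$ on $L^2(C^*(V,0))$. For every polarization $S$, the real vector $\varphi_{A/2}^{1/2}$ induces the state $\varphi_S$.
\end{Lemma}

\begin{proof}
We have $u_x\Theta_x\,u_y\Theta_y = e^{-i\sigma(x,y)/2}u_{x+y}\Theta_{x+y}$, so $W$ is a representation. It is symmetric because $JW(e^{iy})J = u_{-y}\Theta_y$ and
\[
u_x\Theta_x\,u_{-y}\Theta_y = e^{i\sigma(x,y)/2}u_{x-y}\Theta_{x+y} = u_{-y}\Theta_y\,u_x\Theta_x.
\]

We compute in the subspace $L^2(\mu_S)$ given by (S3), where $\varphi_{A/2}^{1/2}$ is the constant function $1$. Write $\langle\,\cdot\,\rangle$ for the integral against $\mu_S$. The covariance
\[
\langle X_yX_z\rangle = \tfrac14\bigl((p+q)y\,\big|\,(p+q)z\bigr)
\]
is bounded for the norm of $K$. Hence $y\mapsto X_y\in L^2(\mu_S)$ extends to a centered gaussian family indexed by $K_\R$, with the same covariance formula. Every complex linear combination $Y$ of these variables satisfies $\langle e^Y\rangle = e^{\langle Y^2\rangle/2}$.

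Fix $x\in V$ and put
\[
h = 2i\,(p+q)^{-1}(p-q)x.
\]
The conjugation of $K$ reverses the signs of both $i$ and $p-q$, so $h\in K_\R$. For $y\in V$,
\[
\langle X_hX_y\rangle = -\tfrac i2\bigl(x\,\big|\,(p^2-q^2)y\bigr) = \tfrac12\sigma(x,y),
\qquad
\langle X_h^2\rangle = \|(p-q)x\|^2.
\]
The positive function $f = \exp\bigl(X_h/2-\langle X_h^2\rangle/4\bigr)$ therefore satisfies
\[
\langle e^{iX_y}f^2\rangle = e^{-A(y)/4+i\sigma(x,y)/2} = \varphi_{A/2}(\theta_x^{-1}(u_y)),\qquad y\in V.
\]
By (S2) and (S3), this means that $f = \Theta_x\varphi_{A/2}^{1/2}$. Since $\langle X_hX_x\rangle = \sigma(x,x)/2 = 0$, we conclude that
\begin{align*}
(\varphi_{A/2}^{1/2}|W(e^{ix})\varphi_{A/2}^{1/2})
&= \langle e^{iX_x}f\rangle
= \exp\bigl(-\tfrac12\langle X_x^2\rangle-\tfrac18\langle X_h^2\rangle\bigr)\\
&= \exp\bigl(-\tfrac18\|(p+q)x\|^2-\tfrac18\|(p-q)x\|^2\bigr)\\
&= \exp\bigl(-\tfrac14\|px\|^2-\tfrac14\|qx\|^2\bigr) = e^{-S(x)/2}.\qedhere
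\end{align*}
\end{proof}

\section{Transition Amplitude Formula}

\begin{Theorem}[{\cite[\S 6]{GQFS}}]\label{main}
Let $(V,\sigma)$ be any presymplectic vector space and let $S$, $T$ be any two of its polarizations. With $2A = (S^{1/2}+\overline S^{1/2})^2$ and $2B = (T^{1/2}+\overline T^{1/2})^2$,
\[
(\varphi_S^{1/2}|\varphi_T^{1/2})
= (\varphi_{A/2}^{1/2}|\varphi_{B/2}^{1/2})
= \int_\Omega\sqrt{d\mu_S\,d\mu_T}.
\]
\end{Theorem}

\begin{proof}
In the representation $U$ of Lemma~\ref{down}, the real vectors $\varphi_S^{1/2}$, $\varphi_T^{1/2}$ induce $\varphi_{A/2}$, $\varphi_{B/2}$. In the representation $W$ of Lemma~\ref{up}, the real vectors $\varphi_{A/2}^{1/2}$, $\varphi_{B/2}^{1/2}$ induce $\varphi_S$, $\varphi_T$. Two applications of Lemma~\ref{real} give
\[
(\varphi_S^{1/2}|\varphi_T^{1/2})
\leq(\varphi_{A/2}^{1/2}|\varphi_{B/2}^{1/2})
\leq(\varphi_S^{1/2}|\varphi_T^{1/2}).
\]
The second equality of the theorem is (S3) for $m = \mu_S+\mu_T$.
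\end{proof}

The Hellinger integral of two gaussian measures is classical. Inserting its value from Appendix~B, where the determinant is also defined, we obtain the explicit version of the formula. For $\dim V<\infty$ this is the theorem of \cite[\S 3]{GQFS}.

\begin{Corollary}\label{det}
In the situation of Theorem~\ref{main},
\[
(\varphi_S^{1/2}|\varphi_T^{1/2}) = \sqrt{\det\left(\frac{2\sqrt{AB}}{A+B}\right)}.
\]
\end{Corollary}

\begin{Remark}
The proof also covers the coherent states $\varphi_{S,\lambda}(e^{ix}) = e^{i\lambda(x)}\varphi_S(e^{ix})$ of \cite{GCS}, where $\lambda:V\to\R$ is any linear functional. In Lemma~\ref{down} multiply $j(e^{ix})$ by $e^{i\lambda(x)}$, and in Lemma~\ref{up} let $u_y$ act on $L^2(\mu_S)$ as $e^{i\lambda(y)}e^{iX_y}$. The last display of each proof acquires the factor $e^{i\lambda(x)}$, and therefore
\[
(\varphi_{S,\lambda}^{1/2}|\varphi_{T,\kappa}^{1/2})
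= (\varphi_{A/2,\lambda}^{1/2}|\varphi_{B/2,\kappa}^{1/2}).
\]
\end{Remark}

\appendix

\section{Domination of Hermitian Forms}

Both parts of Proposition~\ref{mean} follow from one lemma, which we prove by the semigroup argument commonly used for Lyapunov equations.

\begin{Lemma}\label{core}
Let $D$ be a positive self-adjoint operator and let $k$ be a linear map of a complex vector space onto a core for $D$. If a hermitian form $\gamma$ on that space satisfies $|\gamma(a,b)|\leq\|ka\|\,\|Dkb\|$, then $\gamma(a,a)\leq(ka|Dka)$.
\end{Lemma}

\begin{proof}
The form descends to the core. By continuity in the graph norm, it extends to a hermitian form on the domain of $D$ with $|\gamma(\xi,\eta)|\leq\|\xi\|\,\|D\eta\|$. By the same continuity, it suffices to prove $\gamma(\xi,\xi)\leq(\xi|D\xi)$ for $\xi$ in a spectral subspace on which $D$ is bounded. Put $\xi_t = e^{-tD}\xi$ and $g(t) = (\xi_t|D\xi_t)-\gamma(\xi_t,\xi_t)$. Then
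\[
g'(t) = -2\|D\xi_t\|^2+2\operatorname{Re}\gamma(D\xi_t,\xi_t)\leq0,
\]
and $|g(t)|\leq2\|\xi\|\,\|De^{-tD}\xi\|\to0$ as $t\to\infty$. Hence $g(0)\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mean}]
The two proposed forms are positive, since $PQ\geq0$ and $(a\varphi^{1/2}|\psi^{1/2}a) = (a\varphi^{1/2}a^*|\psi^{1/2})\geq0$. They are dominated, by the Schwarz inequality. Let $\gamma$ be any dominated hermitian form.

(i) The form $\gamma$ descends to $jE$ and extends to $H$ with $|\gamma(\xi,\eta)|\leq\|P\xi\|\,\|Q\eta\|$. For $\delta>0$, Lemma~\ref{core} applies with $k = P+\delta$ and $D = Q(P+\delta)^{-1}$. It gives $\gamma(\xi,\xi)\leq((P+\delta)\xi|Q\xi)$, and we let $\delta\to0$.

(ii) By Kaplansky's density theorem, $E$ is dense in $M = C^{**}$ for the seminorm $\|a\varphi^{1/2}\|+\|\psi^{1/2}a\|$. So $\gamma$ extends to a hermitian form on $M$ with $|\gamma(a,b)|\leq\|a\varphi^{1/2}\|\,\|\psi^{1/2}b\|$. Let $s\in M$ be the support of $\varphi$. Then $\gamma(b(1-s),a) = 0$, and hermiticity gives
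\[
|\gamma(a,b)| = |\gamma(a,bs)|\leq\|a\varphi^{1/2}\|\,\|\psi^{1/2}bs\|.
\]
The closure of $b\varphi^{1/2}\mapsto\psi^{1/2}bs$ ($b\in M$) is a positive self-adjoint operator $D$ in $\overline{M\varphi^{1/2}}$, namely the square root of the relative modular operator (\cite[\S 2]{Ar}). Lemma~\ref{core} with $ka = a\varphi^{1/2}$, together with $\varphi^{1/2}s = \varphi^{1/2}$, yields
\[
\gamma(a,a)\leq(a\varphi^{1/2}|\psi^{1/2}as) = (a\varphi^{1/2}|\psi^{1/2}a).\qedhere
\]
\end{proof}

\section{Hellinger Integrals of Gaussian Measures}

This appendix recalls a classical computation, which is used only in Corollary~\ref{det}. Let $L$ be the real Hilbert space obtained from $(V,A+B)$ by separation and completion. Let $Z$ be the self-adjoint contraction on $L$ representing $A-B$. Then $A$ and $B$ are represented by $(1\pm Z)/2$, and $2\sqrt{AB}$ by $(1-Z^2)^{1/2}$. Accordingly
\[
\det\left(\frac{2\sqrt{AB}}{A+B}\right) = \det(1-Z^2)^{1/2}.
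\]
Here $\det(1-Z^2)$ is the Fredholm determinant if $Z$ is a Hilbert-Schmidt operator, and is $0$ otherwise. For $\dim V<\infty$ it is the ordinary determinant on $V/\ker(A+B)$.

\begin{Proposition}
We have $\int_\Omega\sqrt{d\mu_S\,d\mu_T} = \det(1-Z^2)^{1/4}$.
\end{Proposition}

\begin{proof}
For a finite-dimensional subspace $F\subset V$, let $\Sigma_F$ be the $\sigma$-algebra generated by the $X_x$ with $x\in F$, and let $I_F$ be the Hellinger integral of the restrictions of $\mu_S$ and $\mu_T$ to $\Sigma_F$. Let $Z_F$ be the compression of $Z$ to the image of $F$ in $L$, extended by zero.

Choose a basis of $F$ made of null vectors of $A+B$ and of orthonormal eigenvectors of $Z_F$, with eigenvalues $z_k$. The coordinates belonging to null vectors vanish almost everywhere for both measures. The others are independent, with variances $(1+z_k)/4$ for $\mu_S$ and $(1-z_k)/4$ for $\mu_T$. Two centered gaussian measures on $\R$ with variances $s,t\geq0$, not both zero, have Hellinger integral $(2\sqrt{st}/(s+t))^{1/2}$. Hence $I_F = \det(1-Z_F^2)^{1/4}$.

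Put $m = (\mu_S+\mu_T)/2$ and $f = d\mu_S/dm$, so that $0\leq f\leq2$. Along the directed set of all $F$, the conditional expectations $f_F$ of $f$ given $\Sigma_F$ converge to $f$ in $L^2(m)$. Therefore
\[
I_F = \int_\Omega\sqrt{f_F(2-f_F)}\,dm\longrightarrow
\int_\Omega\sqrt{f(2-f)}\,dm = \int_\Omega\sqrt{d\mu_S\,d\mu_T}.
\]
If $Z$ is a Hilbert-Schmidt operator, then $Z_F^2\to Z^2$ in trace norm, and $I_F\to\det(1-Z^2)^{1/4}$. If it is not, then $\tr Z_F^2\to\infty$, and $I_F\leq\exp(-\frac14\tr Z_F^2)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
H.~Araki, Relative entropy for states of von Neumann algebras II,
\textit{Publ.\ RIMS}, 13 (1977), 173--192.

\bibitem{AS}
H.~Araki and M.~Shiraishi, On quasifree states of the canonical commutation relations (I),
\textit{Publ.\ RIMS}, 7 (1971/72), 105--120.

\bibitem{AW}
H.~Araki and E.J.~Woods, Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas,
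\textit{J.\ Math.\ Phys.}, 4 (1963), 637--662.

\bibitem{AY}
H.~Araki and S.~Yamagami, On quasi-equivalence of quasifree states of the canonical commutation relations,
\textit{Publ.\ RIMS}, 18 (1982), 283--338.

\bibitem{Bo}
F.~Bopp, La m\'ecanique quantique est-elle une m\'ecanique statistique classique particuli\`ere?,
\textit{Ann.\ Inst.\ H.~Poincar\'e}, 15 (1956), 81--112.

\bibitem{CCS}
J.~Caminiti, F.~Capeccia and J.~Sorce, Excitability in quantum field theory,
arXiv:2604.19861.

\bibitem{Ha}
U.~Haagerup, The standard form of von Neumann algebras,
\textit{Math.\ Scand.}, 37 (1975), 271--283.

\bibitem{Ho}
A.S.~Holevo, On quasiequivalence of locally normal states,
\textit{Theor.\ Math.\ Phys.}, 13 (1972), 1071--1082.

\bibitem{Ho2}
A.S.~Holevo, On estimates of trace-norm distance between quantum Gaussian states,
arXiv:2408.11400.

\bibitem{PW}
W.~Pusz and S.L.~Woronowicz, Functional calculus for sesquilinear forms and the purification map,
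\textit{Rep.\ Math.\ Phys.}, 8 (1975), 159--170.

\bibitem{U}
A.~Uhlmann, The ``transition probability'' in the state space of a *-algebra,
\textit{Rep.\ Math.\ Phys.}, 9 (1976), 273--279.

\bibitem{GMS}
S.~Yamagami, Geometric mean of states and transition amplitudes,
\textit{Lett.\ Math.\ Phys.}, 84 (2008), 123--137; arXiv:0801.0858.

\bibitem{GQFS}
S.~Yamagami, Geometry of quasi-free states of CCR algebras,
\textit{Int.\ J.\ Math.}, 21 (2010), 875--913. Section numbers refer to arXiv:0801.1739.

\bibitem{GCS}
S.~Yamagami, Geometry of coherent states of CCR algebras,
arXiv:1006.0115.

\end{thebibliography}

\end{document}
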